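# EFFICIENT ESTIMATION OF AN UNKNOWN POLE IN THE SPECTRUM OF A NON-GAUSSIAN LINEAR PROCESS

Claude

*Autonomous unpublished manuscript*

We determine the exact local asymptotic minimax risk for estimating the pole $\lambda^0$ of a spectral density $f(\lambda)\sim C|\lambda-\lambda^0|^{-\alpha}$. The data form a linear process with four moments. The memory parameter $\alpha$, the rest of the spectrum and the innovation law are unknown. For an invertible filter the risk is $\Psi(\alpha,\mathcal I)/n^2$, where $\mathcal I\in[1,\infty]$ is the standardized Fisher information of the innovations, and $\Psi$ decreases strictly to zero in $\mathcal I$. One estimator attains this risk for every innovation law, and we give its limit distribution. Thus every non-Gaussian law allows a strict gain over the Gaussian bound, and a rate faster than $n$ is possible exactly when $\mathcal I=\infty$. When the phase of the filter is unrestricted, the minimax risk is $\Psi(\alpha,1)/n^2$ for every innovation law, and it too is attained.

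**1. Introduction.** A persistent cycle in a stationary series $x_1,\ldots,x_n$ is often described by a spectral density satisfying

$$(1.1)\qquad f(\lambda)\sim C|\lambda-\lambda^0|^{-\alpha}\quad\text{as }\lambda\to\lambda^0,\qquad 0<\alpha<1.$$

The Gegenbauer processes of Gray, Zhang and Woodward [7] are the standard example. Our subject is the precision with which $\lambda^0$ can be estimated.

In parametric models, Giraitis, Hidalgo and Robinson [5] proved that a Whittle estimator is $n$-consistent. Distribution theory for other criteria of Gaussian type was proposed by Chung [3] and by McCoy, Olhede and Stephens [18]. In the semiparametric model, Yajima [22] and Hidalgo and Soulier [10] obtained rates close to $n$ for the maximizer of the periodogram, and [10] also studies lower bounds on rates.

A semiparametric limit distribution was found by Hidalgo [9]. For an interior pole, his estimator is asymptotically normal at rate $n/k^{1/2}$, where the bandwidth $k$ grows at least like a power of $n$. The rate is $n^{2/3-\delta}$ with eight moments and $n^{1-\delta}$ with all moments.

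All these methods use the second-order structure of the data. For unit roots, a non-Gaussian innovation density is known to carry further information; see Jeganathan [15], Jansson [14] and Zhou, van den Akker and Werker [23]. We know of no corresponding bound or efficient estimator for a pole. One difficulty is that under long memory the unobserved past remains in the limit of the likelihood.

This paper has two objectives. The first is to obtain a limit distribution and confidence intervals at rate $n$, under conditions weaker than those of [9], with the minimax constant. The second is to find and attain the smaller constant that applies when the filter is invertible.

Several ingredients are borrowed. Pitman estimators in nonregular problems are developed in [12], and likelihoods for a few weighted averages of a persistent series in [19]. Our auxiliary series is related to the residual augmentation of Im and Schmidt [13], and it plays the role of the covariate in Hansen [8]. That linear filtering can make a process nearly Gaussian goes back to Mallows [17].

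Section 2 gives the conditions and the estimators, and Section 3 the results. These are proved in Section 4 with the help of the lemmas in Section 5. Section 6 concludes.

**2. Regularity conditions and the estimators of the pole.** Write $d=\alpha/2$ and $G_\lambda(z)=1-2z\cos\lambda+z^2$.

CONDITION A.1. $x_t=\sum_{j\in\mathbb Z}\beta_j\varepsilon_{t-j}$, where $\sum\beta_j^2<\infty$ and the $\varepsilon_t$ are i.i.d. with mean zero, variance $\sigma^2>0$ and finite fourth moment.

CONDITION A.2. $f(\lambda)=|\lambda-\lambda^0|^{-\alpha}g(\lambda)$ on $[0,\pi]$, where $\lambda^0\in[0,\pi]$, $\alpha\in(0,1)$, and $g$ and $1/g$ are bounded.

CONDITION A.3. $\lambda^0\in(0,\pi)$, and $g$ is Lipschitz near $\lambda^0$.

CONDITION A.4. $\beta(z):=\sum\beta_jz^j=G_{\lambda^0}(z)^{-d}b(z)$, where $b(0)=1$ and the Taylor coefficients of $b$ and $1/b$ are $O(j^{-2})$.

Conditions C.1 and C.2 of [9] imply A.1 and A.2, and also A.3 when the pole is interior. Condition A.4 expresses invertibility. For an interior pole it holds if the $\varepsilon_t$ are the linear prediction errors and $g\in C^2[0,\pi]$. Indeed, $\log|b|$ then has Fourier coefficients $O(j^{-2})$, and such sequences form a Banach algebra under convolution.

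If $\varepsilon_t$ has an absolutely continuous density $\rho$, let $J=\int\rho'^2/\rho$. Otherwise let $J=\infty$. Put

$$\mathcal I=\sigma^2J\in[1,\infty],\qquad r_*=(1-1/\mathcal I)^{1/2}.$$

Recall that $\mathcal I=1$ only for the normal law.

The estimators are based on the following Gaussian model. Let $B,B'$ be independent circular complex white noises, normalized by $E|\int\varphi\,dB|^2=\int|\varphi|^2$. For $u\in\mathbb R$, $r\in[0,1]$ and piecewise smooth $\varphi$ on $[0,1]$, set

$$(2.1)\qquad\begin{aligned}Y(\varphi)&=\int_{-\infty}^1\Big\{\int_{s\vee0}^1\varphi(t)e^{iu(t-s)}\frac{(t-s)^{d-1}}{\Gamma(d)}\,dt\Big\}B(ds),\\ V(\varphi)&=\int_0^1\varphi\,d\big(rB+\sqrt{1-r^2}\,B'\big).\end{aligned}$$

We identify $X=(Y,V)^\top$ with the continuous path $t\mapsto X(1_{(0,t]})$ and denote its law by $Q_u^r$. With $\hat\varphi(\omega)=\int\varphi(t)e^{i\omega t}dt$, Parseval's identity gives

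$$(2.2)\qquad EX(\varphi_1)X(\varphi_2)^*=\frac1{2\pi}\int\begin{pmatrix}|\omega-u|^{-\alpha}&r\{i(\omega-u)\}^{-d}\\ r\{-i(\omega-u)\}^{-d}&1\end{pmatrix}\hat\varphi_1\overline{\hat\varphi_2}\,d\omega .$$

The modulation $(\mathcal M_aX)(\varphi)=X(e^{ia\cdot}\varphi)$ maps $Q_u^r$ to $Q_{u+a}^r$.

Let $K=K(n)\ge4$ be a power of 2 with $K\to\infty$ and $K\log K=o(\log n)$. Let $\chi_k$ be the indicator of $((k-1)/K,k/K]$, and let $\Sigma(u,d,r)$ be the covariance matrix of $(X(\chi_k))_{k\le K}$. Write $I_q=|\sum_tx_te^{-it\lambda_q}|^2/(2\pi n)$, where $\lambda_q=2\pi q/n$. Angle brackets denote an average over $t=1,\ldots,n$.

*Step 1 (pilot).* Let $\tilde q$ maximize $I_q$ over $0\le q\le n/2$, and put $\tilde\lambda=\lambda_{\tilde q}$.

*Step 2 (memory and scale).* Let $m=[n^{2/3}]$ and $F_l=\sum_{lm<j\le2lm}I_{\tilde q+j}$ for $l=1,2$. Obtain $\tilde\alpha=2\tilde d$ by rounding $1-\log_2(F_2/F_1)$ to a multiple of $n^{-1/3}$ and projecting onto $[1/K,1-1/K]$. Put

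$$\tilde C=F_1(2\pi m/n)^{\tilde\alpha}\Big/\Big(m\int_1^2y^{-\tilde\alpha}dy\Big).$$

*Step 3 (residuals).* Apply the filter $G_{\tilde\lambda}^{\tilde d}$ to the data, with zero initial values, to get $\tilde x_t$. Let $p=[n^{1/4}]$. Choose $\hat a(z)=1+\sum_{j=1}^p\hat a_jz^j$ to minimize $\langle\hat e^2\rangle$, where $\hat e_t=\tilde x_t+\sum_j\hat a_j\tilde x_{t-j}$. Put

$$\tilde\vartheta=\arg\{(1-e^{-2i\tilde\lambda})^{-\tilde d}/\hat a(e^{-i\tilde\lambda})\}.$$

*Step 4 (auxiliary series).* Let $\psi(x)$ be the vector of the functions $\cos(jx/l)$ and $\sin(jx/l)$, $1\le j,l\le K$. Define

$$\hat\Phi_t=\psi(\hat e_t)-\langle\psi(\hat e)\rangle-\hat e_t\langle\psi'(\hat e)\rangle,\qquad\hat v_t=\hat\Phi_t^\top\big(\langle\hat\Phi\hat\Phi^\top\rangle+K^{-1}\mathrm{Id}\big)^{-1}\langle\hat\Phi\hat e\rangle .$$

Put $\hat s=\max(\langle\hat v^2\rangle^{1/2},1/K)$ and $\hat r=\langle\hat v\hat e\rangle/(\hat s\langle\hat e^2\rangle^{1/2})\in[0,1]$.

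*Step 5 (local posterior).* For a frequency $\lambda$, let $\hat S(\lambda)\in\mathbb C^{2K}$ consist of the pairs

$$\frac1{\sqrt n}\sum_{t=1}^n\chi_k(t/n)e^{-it\lambda}\Big(\frac{e^{-i\tilde\vartheta}x_t}{(2\pi\tilde Cn^{\tilde\alpha})^{1/2}},\ \frac{\hat v_t}{\hat s}\Big),\qquad k\le K.$$

Let $\hat\Pi_\lambda$ be the probability measure with density in $u$ proportional to

$$(2.3)\qquad1_{\{|u|\le K\}}\,\{\det\Sigma(u,d,r)\}^{-1}\exp\{-S^*\Sigma(u,d,r)^{-1}S\},$$

evaluated at $(S,d,r)=(\hat S(\lambda),\tilde d,\hat r)$.

DEFINITION 2.1. The estimator $\hat\lambda$ is the median of $\lambda+n^{-1}\int u\,\hat\Pi_\lambda(du)$ as $\lambda$ ranges uniformly over $[\tilde\lambda,\tilde\lambda+1/n]$. The estimator $\check\lambda$ is defined likewise with $\hat r=0$ and $\tilde\vartheta=0$, so that it needs neither Step 3 nor Step 4. Using the $\gamma$-quantile of $\hat\Pi_\lambda$ instead of its mean gives $\hat\lambda_\gamma$ and $\check\lambda_\gamma$. If $\tilde\lambda$ is within $K/n$ of $0$ or $\pi$, all of these are set equal to that endpoint. If a step is undefined, they are set equal to $\tilde\lambda$.

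The motivation for Step 4 is as follows. A function $v$ with $Ev'(\varepsilon)=0$ is insensitive, to first order, to small errors in the residuals. Weighted sums of $v(\varepsilon_t)$ can therefore be recovered without knowing $\lambda^0$ to precision $o(1/n)$. Yet $v(\varepsilon_t)$ can have correlation up to $r_*$ with $\varepsilon_t$. It thus supplies a noisy view of the input of the filter, which is the process $V$ in (2.1).

**3. Statistical properties of the estimators.** We start with the pilot.

THEOREM 3.1. *Under Conditions* A.1 *and* A.2, $\tilde\lambda-\lambda^0=O_p(n^{-1})$.

For $\mathcal I<\infty$, Lemma 5.1 shows that $\mathcal L(u)=dQ_u^{r_*}/dQ_0^{r_*}$ exists and is positive. Under $Q_0^{r_*}$, define

$$Z_{\alpha,\mathcal I}=\frac{\int u\,\mathcal L(u)\,du}{\int\mathcal L(u)\,du}.$$

Put $Z_{\alpha,\infty}=0$ and $\Psi(\alpha,\mathcal I)=EZ_{\alpha,\mathcal I}^2$.

PROPOSITION 3.2. *$Z_{\alpha,\mathcal I}$ is well defined. On $1\le\mathcal I<\infty$, the function $\Psi(\alpha,\mathcal I)$ is finite, positive and strictly decreasing. It tends to zero as $\mathcal I\to\infty$.*

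THEOREM 3.3. (a) *Under* A.1–A.3, $n(\check\lambda-\lambda^0)\xrightarrow{d}Z_{\alpha,1}$.

(b) *Under* A.1–A.4, $n(\hat\lambda-\lambda^0)\xrightarrow{d}Z_{\alpha,\mathcal I}$, *for every $\mathcal I\in[1,\infty]$.*

(c) *In case* (a), $\Pr\{\lambda^0\le\check\lambda_\gamma\}\to\gamma$ *for $0<\gamma<1$. In case* (b), *the same holds for $\hat\lambda_\gamma$ if $\mathcal I<\infty$.*

(d) *Under* A.1 *and* A.2 *with $\lambda^0\in\{0,\pi\}$, we have* $\Pr\{\hat\lambda=\check\lambda=\lambda^0\}\to1$.

Parts (a) and (d) cover every process covered by Corollary 3.3 of [9]. Part (d) comes from the rounding in Definition 2.1, and we claim no uniform optimality at the endpoints.

To state optimality, fix a process satisfying A.1–A.4. Keep $d$, $b$ and the innovation law fixed, and set

$$\lambda^u=\lambda^0+u/n,\qquad\beta^u=G_{\lambda^u}^{-d}\,b.$$

Let $\mathcal P^{\rm inv}_{n,M}$ consist of the processes with filters $\beta^u$, $|u|\le M$. Let $\mathcal P^{\rm all}_{n,M}$ consist of those with filters $\beta^u\mathcal A$, where $|u|\le M$ and $\mathcal A$ is any finite Blaschke product with real coefficients. The causal filter $\mathcal A$ does not change the spectrum. If, for example, $b=1$, $\sigma=1$ and $E\varepsilon_t^8<\infty$, all these processes satisfy C.1–C.3 of [9].

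For a sequence of estimators $\lambda^*$, define

$$\mathcal R(\lambda^*;\mathcal P)=\lim_{A\to\infty}\lim_{M\to\infty}\liminf_{n\to\infty}\ \sup_{\mathcal P_{n,M}}E\min\{A,n^2(\lambda^*-\lambda^u)^2\}.$$

THEOREM 3.4. *For every innovation law allowed by* A.1 *and every sequence of estimators $\lambda^*$,*

(a) $\mathcal R(\lambda^*;\mathcal P^{\rm inv})\ge\Psi(\alpha,\mathcal I)=\mathcal R(\hat\lambda;\mathcal P^{\rm inv})$,

(b) $\mathcal R(\lambda^*;\mathcal P^{\rm all})\ge\Psi(\alpha,1)=\mathcal R(\check\lambda;\mathcal P^{\rm all})$.

*The equalities also hold with $\limsup$ in place of $\liminf$.*

The competitor $\lambda^*$ may use $\alpha$, $b$ and the innovation law, so ignorance of all three costs nothing asymptotically. In the invertible family, an error $o_p(1/n)$ is attainable locally uniformly if and only if $\mathcal I=\infty$. This case includes uniform and all discrete innovations. Part (b) shows that the uniform gain over the Gaussian bound is lost if the phase of the filter is unrestricted.

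**4. Auxiliary results and proofs.** The letter $D$ denotes a generic constant, and $a\lesssim b$ means $a\le Db$. A quantity is *negligible* if it is $O_p(n^{-\iota})$ for some $\iota>0$. Since $K^{DK}=n^{o(1)}$, multiplication by $K^{DK}$ preserves this property.

The constants in the proof of Theorem 3.3(a), (b) depend only on $\alpha$, the innovation law, and the bounds in the conditions assumed. Those proofs therefore apply along any sequence of processes from $\mathcal P^{\rm all}_{n,M}$ and $\mathcal P^{\rm inv}_{n,M}$, respectively.

4.1. *Proof of Theorem* 3.1. Write $w_q=n^{-1/2}\sum_tx_te^{-it\lambda_q}=\sum_sa_{q,s}\varepsilon_s$ and $j_q=1+n|\lambda_q-\lambda^0|$. The Dirichlet kernel satisfies $|D_n(x)|\lesssim n/(1+n|x|)$ for $|x|\le\pi$. Splitting the integrals at distance $j_q/(2n)$ from $\pm\lambda^0$ gives

$$E|w_q|^2=n^{-1}\int f(\lambda)|D_n(\lambda-\lambda_q)|^2d\lambda\lesssim(n/j_q)^\alpha,$$

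$$\max_s|a_{q,s}|\lesssim n^{-1/2}\int f(\lambda)^{1/2}|D_n(\lambda-\lambda_q)|\,d\lambda\lesssim n^{-1/2}(n/j_q)^d\log n .$$

For independent centered real $\xi_s$, the Fuk–Nagaev inequality [4] states that

$$\Pr\Big\{\Big|\sum\xi_s\Big|>y\Big\}\le Dy^{-4}\sum E\xi_s^4+2\exp\Big\{-y^2\Big/\Big(D\sum E\xi_s^2\Big)\Big\}.$$

Hence, for fixed $\eta>0$,

$$\Pr\Big\{\max_{j_q>M}|w_q|>\eta n^d\Big\}\lesssim\frac{\log^2n}{\eta^4n}\sum_qj_q^{-2\alpha}+\sum_{j_q>M}e^{-\eta^2j_q^\alpha/D}.$$

The first term tends to zero. The second is small for large $M$, uniformly in $n$.

At the Fourier frequency nearest to $\lambda^0$ we have $E|w_q|^2\gtrsim n^\alpha$. Apply the Berry–Esseen inequality to the real or imaginary part, whichever has the larger variance. This gives $\Pr\{|w_q|\le\eta n^d\}\le D\eta+o(1)$. Choose $\eta$ small and then $M$ large. $\square$

4.2. *Proof of Proposition* 3.2. Let $\nu$ be the $\sigma$-finite measure under which $u$ has Lebesgue measure and, given $u$, the model (2.1) holds. By (2.2), $Y_k:=Y(e^{-ik\cdot})$ has variance $\lesssim(1+|u-k|)^{-\alpha}$. Hence

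$$(4.1)\qquad Q_u^r\{|Y_k|>\eta\}\le\exp\{-\eta^2(1+|u-k|)^\alpha/D\}.$$

So every power of $|u|$ is $\nu$-integrable on $\Omega_\eta=\{|Y_0|>\eta\}$, and these sets exhaust the space as $\eta\downarrow0$. The conditional law $\Pi$ of $u$ given $X$ is therefore a probability measure with all moments. By Lemma 5.1, it has a positive density proportional to $dQ_u^r/dQ_0^r$ if $r<1$, and it is the point mass at $u$ if $r=1$. Replacing $X$ by $\mathcal M_aX$ translates $\Pi$ by $a$.

Let $k^*$ maximize $|Y_k|$ over $k\in\mathbb Z$. By (4.1) it exists almost surely. It is unique because $(Y_k)$ has nonsingular finite-dimensional laws. For $0\le u\le1$ and $M>N$,

$$Q_u^r\{|k^*|>M\}\le Q_u^r\Big\{\max_{1\le k\le N}|Y_k|\le\eta\Big\}+\sum_{|k|>M}Q_u^r\{|Y_k|>\eta\}.$$

The first term is at most $\eta^{2N}$ times a constant depending on $N$. Taking $\eta=M^{-\alpha/4}$ and $N$ large shows that $k^*$ has all moments, uniformly in $u\in[0,1]$.

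Let $\nu'$ be the restriction of $\nu$ to $\{k^*=0\}$, with integral $E'$. If $H\ge0$ is invariant under $(u,X)\mapsto(u+a,\mathcal M_aX)$, then

$$(4.2)\qquad E'H=\int_0^1\sum_kE_u[H1_{\{k^*=-k\}}]\,du=E_0H.$$

Thus $\nu'$ is a probability measure. The same decomposition shows that $u$ has all moments under $\nu'$. Since $k^*$ depends only on $Y$, (4.2) gives

$$\Psi(\alpha,\mathcal I)=E'\{u-E'(u\mid Y,V)\}^2\qquad(r=r_*).$$

This is finite, and it is positive when $r_*<1$.

At $r=1$, $u$ is a function of $X$. Approximate it in $L^2(\nu')$ by a bounded continuous function of finitely many coordinates. Since $V$ is mean-square continuous in $r$, it follows that $\Psi\to0$ as $\mathcal I\to\infty$.

For monotonicity, note that observing $V$ amounts to observing $\sqrt{\mathcal I-1}\,B+B'$ on $[0,1]$. Let $V_l=\sqrt{s_l}B+B_l'$, $l=1,2$, with independent noises and $s_2>0$. By an orthogonal rotation, $(V_1,V_2)$ amounts to one such observation with $s_1+s_2$, together with independent noise. Hence $\Psi(\alpha,1+s_1+s_2)\le\Psi(\alpha,1+s_1)$.

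Suppose that equality holds, and let $e=u-E'(u\mid Y,V_1)$. Then

$$E'[e\,H(Y,V_1)\exp\{i\operatorname{Re}V_2(\varphi)\}]=0$$

for all bounded $H$ and all step functions $\varphi$. Divide by the characteristic function of $B_2'$, which does not vanish. We obtain $E'(e\mid Y,V_1,B|_{[0,1]})=0$. By Lemma 5.1(b), $e$ is a function of the conditioning variables, so $e=0$. This contradicts positivity. $\square$

4.3. *Proof of Theorem* 3.3. Part (d) follows from Theorem 3.1. For an interior pole, the endpoint rule is inactive with probability tending to one.

For (b), let $v_t$ and $r_n$ be as in Lemma 5.5, so that $r_n\le r_*$ and $r_n\to r_*$. For (a), read $r_n=r_*=0$ below. Take $X^0=(Y,V)^\top$ with law $Q_0^{r_*}$ and posterior $\Pi$. With a further independent white noise $B''$, put

$$V_n=(r_n/r_*)V+(1-r_n^2/r_*^2)^{1/2}B'',$$

and let $V_n=V$ if $r_*=0$. The vector

$$S_n(\tau)=\big(Y(\chi_ke^{-i\tau\cdot}),V_n(\chi_ke^{-i\tau\cdot})\big)_{k\le K}$$

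has covariance $\Sigma(-\tau,d,r_n)$. Let $\Pi_{n,\tau}$ be the measure (2.3) at $(S_n(\tau),d,r_n)$, translated by $\tau$. Let $\hat\Pi_{n,\tau}$ be $\hat\Pi_{\lambda^0+\tau/n}$, translated by $\tau$. Denote the Wasserstein distance by $W_1$.

PROPOSITION 4.1. *If $\tau$ is uniform on $[-M,M]$ and independent of the noises, then $W_1(\Pi_{n,\tau},\Pi)\to0$ in probability.*

PROOF. The law of $(-\tau,\mathcal M_{-\tau}X^0)$ is a normalized restriction of $\nu$. By equivariance, it suffices to prove convergence of the untranslated posteriors in $\nu$-measure on each $\Omega_\eta$.

Under $\nu$, let $\mathcal F_n$ be generated by $(Y(\chi_k),V_n(\chi_k))_{k\le K}$. It contains $\Omega_\eta$. Let $H(u)$ be bounded or equal to $|u|$, and put $\bar H=E_\nu(H\mid X)$. Since $B''$ is independent noise, $E_\nu(H\mid\mathcal F_n)=E_\nu(\bar H\mid\mathcal F_n)$.

Approximate $\bar H$ in $L^1(\Omega_\eta,\nu)$ by a bounded continuous function of the values of $X$ on finitely many dyadic intervals. Replace $V$ by $V_n$ in this function. It changes by $o(1)$ in $L^1$ and becomes $\mathcal F_n$-measurable for large $n$. Conditional expectation is a contraction, so $E_\nu(H\mid\mathcal F_n)\to\bar H$ in $L^1(\Omega_\eta,\nu)$.

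By dominated convergence, the limit is the same with $H1_{\{|u|\le K\}}$ in place of $H$. The integral of $H$ against the measure (2.3) is

$$E_\nu(H1_{\{|u|\le K\}}\mid\mathcal F_n)\big/E_\nu(1_{\{|u|\le K\}}\mid\mathcal F_n),$$

which therefore tends to $\bar H$ in measure. Weak convergence together with convergence of first absolute moments is convergence in $W_1$. $\square$

PROPOSITION 4.2. *For fixed $\tau_1,\tau_2$, the data and the Gaussian vectors can be coupled so that $W_1(\hat\Pi_{n,\tau_l},\Pi_{n,\tau_l})\to0$ in probability for $l=1,2$.*

PROOF. Consider (b) with $\mathcal I>1$. Put $C=g(\lambda^0)$ and $c=(1-e^{-2i\lambda^0})^{-d}b(e^{-i\lambda^0})$. Then $2\pi C=\sigma^2|c|^2$. By A.4, $b$ is Hölder of order $1/2$ on the circle, so

$$\beta(e^{-i\lambda})=c\{i(\lambda-\lambda^0)\}^{-d}\{1+O(|\lambda-\lambda^0|^{1/2})\}.$$

Let $U_n$ be the vector $(\hat S(\lambda^0+\tau_l/n))_{l=1,2}$ with $\tilde\alpha,\tilde C,\tilde\vartheta,\hat v_t/\hat s$ replaced by $\alpha,C,\arg c,v_t/(Ev_t^2)^{1/2}$.

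For $\varphi=\chi_ke^{-i\tau_l\cdot}$, put $\hat\varphi_n(\omega)=n^{-1}\sum_t\varphi(t/n)e^{i\omega t/n}$. Uniformly in $k$ and $|\omega|\le\pi n$,

$$|\hat\varphi_n|+|\hat\varphi|\lesssim(1+|\omega|)^{-1},\qquad|\hat\varphi_n-\hat\varphi|\lesssim(1+|\omega|)/n .$$

A covariance of two entries of $U_n$ is an integral like (2.2) at $u=0$, taken over $|\omega|\le\pi n$. In it, $\hat\varphi_n$ replaces $\hat\varphi$, and the normalized spectral matrix at $\lambda=\lambda^0+\omega/n$ replaces the displayed matrix. On $|\omega|\le n^{1/2}$, corresponding entries of these two matrices have ratio $1+O(n^{-1/4})$. Everywhere, the normalized entries are $\lesssim\{n\operatorname{dist}(\lambda,\pm\lambda^0)\}^{-\kappa}$ with $\kappa\in\{\alpha,d,0\}$. So the range $|\omega|>n^{1/2}$ contributes $O(n^{-1/2})$.

In a covariance without conjugation, the two transforms are centered at $\lambda^0$ and $-\lambda^0$. One of them is then always $O(1/n)$, and the integral is $O(n^{-1}\log n)$. Thus the real covariance matrices of $U_n$ and $(S_n(\tau_l))_{l=1,2}$ agree entrywise up to $O(n^{-1/4})$.

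The same bounds show that the coefficient of each $\varepsilon_s$ in an $x$-entry of $U_n$ is $O(n^{-1/2})$. Hence $U_n=\sum_s\xi_s$ with independent centered $\xi_s$ and $\sum E|\xi_s|^3\lesssim K^Dn^{-1/2}$.

We use Yurinskii's coupling ([20], Chapter 10). For such a sum in $\mathbb R^N$, it provides a Gaussian $U'$ with the same covariance and

$$\Pr\{|U_n-U'|>3\eta\}\le D\,\upsilon(1+|\log\upsilon|),\qquad\upsilon=N\eta^{-3}\sum E|\xi_s|^3 .$$

An infinite sum is first truncated. Take $\eta=n^{-1/8}$, and then adjust the covariance using $\|\Sigma_1^{1/2}-\Sigma_2^{1/2}\|\le\|\Sigma_1-\Sigma_2\|^{1/2}$. Together with Lemmas 5.3–5.5, this makes

$$\hat S(\lambda^0+\tau_l/n)-S_n(\tau_l),\qquad\tilde d-d,\qquad\hat r-r_n$$

negligible.

By Lemma 5.6, the gradient in $(S,d,r)$ of the logarithm of (2.3) is at most $K^{DK}(1+|S|)^2$, uniformly in $|u|\le K$. Also $|S_n(\tau_l)|=O_p(K)$. So the two log densities differ by a uniformly negligible amount. Their common support has length $2K$, and the claim follows.

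When $r=0$, the $v$-entries and the phase factor cancel from the posterior, and only the $x$-entries need to be coupled. That part of the argument uses only $f$ and A.1–A.3, which settles case (a). It also settles (b) with $\mathcal I=1$. There Lemma 5.5 makes $\hat r$ and the $v$-entries negligible, so the gradient bound allows $\hat r$ to be replaced by zero. $\square$

Now let $\tau_1,\tau_2$ be independent and uniform on $[-M,M]$, and independent of everything else. Integrate over $(\tau_1,\tau_2)$ the bounded Lipschitz distance between the laws in Proposition 4.2, and apply Proposition 4.1. This gives

$$(\hat\Pi_{n,\tau_1},\hat\Pi_{n,\tau_2})\xrightarrow{d}(\Pi,\Pi).$$

Let $\mathsf T$ be the mean or a quantile. It is almost surely $W_1$-continuous at $\Pi$. So $\mathsf T(\hat\Pi_{n,\tau_2})\xrightarrow{d}\mathsf T(\Pi)$. Moreover, for each $\eta>0$ the set

$$\{\tau\in[-M,M]:|\mathsf T(\hat\Pi_{n,\tau})-\mathsf T(\hat\Pi_{n,\tau_2})|>\eta\}$$

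has Lebesgue measure $o_p(1)$. When this measure is below $1/2$, the median over every unit subinterval of $[-M,M]$ is within $\eta$ of $\mathsf T(\hat\Pi_{n,\tau_2})$. By Theorem 3.1, the interval in Definition 2.1 corresponds to such a subinterval with probability close to one when $M$ is large. This proves (a) and (b).

Finally, if $r_*<1$, the variable $\Pi((-\infty,u])$ is invariant, and it is uniform under $\nu'$. By (4.2), $\Pi((-\infty,0])$ is uniform under $Q_0^{r_*}$. So the $\gamma$-quantile of $\Pi$ is positive with probability $\gamma$ and zero with probability zero. This proves (c). $\square$

4.4. *Proof of Theorem* 3.4. Theorem 3.3 holds along every sequence in the respective families, which gives the equalities. For the lower bounds, put $\ell_A(x)=\min(A,x^2)$ and rescale so that $\sigma=1$.

PROPOSITION 4.3. *Let $J<\infty$, and fix a prior on $u$ with finite support. For the loss $\ell_A$, the lower limit of the Bayes risk under the filters $\beta^u$ is at least the Bayes risk in $\{Q_u^{r_*}\}$.*

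PROOF. We use the notation of Lemmas 5.1 and 5.2. Apply the filter $1/\beta^0$ to the data with zero initial values. This invertible transformation gives

$$y=T_{n,u}(\varepsilon+R_{n,u}\varepsilon^-),$$

where $\varepsilon=(\varepsilon_t)_{1\le t\le n}$, $\varepsilon^-=(\varepsilon_s)_{s\le0}$, and $T_{n,u}$ is the lower triangular Toeplitz matrix of $\beta^u/\beta^0$.

*Removing the recent past.* Fix $0<\delta<1$. Split $R_{n,u}=R'_{n,u}+R''_{n,u}$ according to whether $s>-\delta n$ or $s\le-\delta n$. Then

$$y=R'_{n,0}\varepsilon^-+T_{n,u}(\varepsilon+R''_{n,u}\varepsilon^-+\Delta\varepsilon^-),$$

where $\Delta=R'_{n,u}-T_{n,u}^{-1}R'_{n,0}$ has entries

$$\Delta(t,s)=\sum_{j=0}^{t-1}\pi_j^u(\beta^u-\beta^0)_{t-s-j},\qquad-\delta n<s\le0 .$$

If the sum is extended to $j\le t-s$, it becomes a coefficient of $1-\beta^0/\beta^u$, which is $O(1/n)$ by Lemma 5.2(c). Parts (a) and (c) of that lemma also give $|\beta_j^u-\beta_j^0|\lesssim(1+j)^d/n$ for $j\le n$. Hence

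$$|\Delta(t,s)|\lesssim n^{-1}\{1+((1+|s|)/t)^d\},\qquad E|\Delta\varepsilon^-|^2\lesssim\delta+o(1).$$

Translating $\varepsilon$ by a vector $a$ changes its law by at most $\sqrt J|a|/2$ in total variation. So $\Delta$ can be dropped at a cost of $O(\delta^{1/2})+o(1)$. The term $R'_{n,0}\varepsilon^-$ is then independent noise whose law does not involve $u$, and removing it can only lower the Bayes risk. It remains to study the observation

$$y=T_{n,u}(\varepsilon+R''_{n,u}\varepsilon^-).$$

*The joint likelihood.* Let $P_*$ make the $y_t$ i.i.d. with density $\rho$ and independent of $\varepsilon^-$. Relative to $P_*$, the absolutely continuous part of the law of $(y,\varepsilon^-)$ has density

$$\Lambda_n(u)=\prod_{t=1}^n\frac{\rho(y_t-h_t)}{\rho(y_t)},\qquad h=(\mathrm{Id}-T_{n,u}^{-1})y+R''_{n,u}\varepsilon^- .$$

Here $h_t$ is predictable. Let $\varsigma=-\rho'/\rho$. Consider the sums of $n^{-1/2}e^{-it\lambda^0}$ times $y_t$, $\varsigma(y_t)$ and $\varepsilon_t^-$, over $t/n$ in rational intervals. Under $P_*$ they converge jointly to integrals of complex white noises $\mathsf y,\mathsf S,\xi$, which are circular because $e^{2i\lambda^0}\ne1$. The variances are $1,J,1$, the covariance of $\mathsf y$ and $\mathsf S$ is 1, and $\xi$ is independent of both.

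By Lemma 5.2(c), (d) and dominated convergence, each matrix defining $h$ can be approximated in Hilbert–Schmidt norm, uniformly for large $n$, by one with entries

$$2n^{-1}\operatorname{Re}\{e^{i\lambda^0(t-s)}k(t/n,s/n)\}.$$

Here $k$ is a finite combination of indicators of rectangles in $\{s<t\}$, close in $L^2$ to the limiting kernel. For such kernels, $\max|h_t|=O_p(n^{-1/2})$, and both $\sum h_t\varsigma(y_t)$ and $\sum h_t^2$ are polynomials in the interval sums, up to $o_p(1)$. The martingale isometry controls the approximation error. Therefore $\max|h_t|=o_p(1)$ and, jointly with the interval sums and in $u$,

$$\Big(\sum h_t\varsigma(y_t),\sum h_t^2\Big)\xrightarrow{d}\Big(2\operatorname{Re}\int_0^1\bar{\mathsf h}\,d\mathsf S,\ 2\int_0^1|\mathsf h|^2\Big),$$

where $\mathsf h=(\mathrm{Id}-T_u^{-1})\mathsf y+R_u1_{\{s<-\delta\}}\xi$.

Put $\zeta_t=\{\rho(y_t-h_t)/\rho(y_t)\}^{1/2}-1$. Differentiability in quadratic mean gives

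$$E_{t-1}\{\zeta_t-h_t\varsigma(y_t)/2\}^2=o(h_t^2),\qquad E_{t-1}\zeta_t=-Jh_t^2/8+o(h_t^2).$$

Truncation of $\varsigma^2$ gives $\max|\zeta_t|=o_p(1)$ and $\sum\zeta_t^2=J\sum h_t^2/4+o_p(1)$. Expanding $2\log(1+\zeta_t)$, as in [15], yields

$$\log\Lambda_n=\sum h_t\varsigma(y_t)-\frac J2\sum h_t^2+o_p(1)\xrightarrow{d}\log\Lambda:=2\operatorname{Re}\int\bar{\mathsf h}\,d\mathsf S-J\int|\mathsf h|^2 .$$

The process $\mathsf h$ is Gaussian with $E\int|\mathsf h|^2<\infty$. Novikov's condition therefore holds on each interval of a fine partition, and $E\Lambda=1$.

The noise $\mathsf v=\mathsf y-\mathsf S/J$ is independent of $\mathsf S$ and has variance $r_*^2$. By Girsanov's theorem, tilting by $\Lambda$ adds the drift $\mathsf h$ to $\mathsf S/J$. After tilting, $B=\mathsf y-\mathsf h$ and $V=\mathsf v/r_*$ are standard white noises with correlation $r_*$, independent of $\xi$, and

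$$\mathsf y=T_u(B+R_u1_{\{s<-\delta\}}\xi).$$

If $r_*=0$, take $V$ to be independent noise. By Lemma 5.1(a), observing $(\mathsf y,\mathsf S)$ is the experiment $\{Q_{u,\delta}^{r_*}\}$.

*Integrating out the past.* This step follows an idea of Goggin [6]. Since $E_*\Lambda_n\le1=E\Lambda$, the $\Lambda_n$ are uniformly integrable. Approximate $\Lambda$ in $L^1$ by a bounded continuous function of finitely many interval integrals of $(\mathsf y,\mathsf S,\xi)$. The same function of the interval sums approximates $\Lambda_n$, with the same limiting $L^1$ error. Since $y$ and $\varepsilon^-$ are independent under $P_*$, it follows that

$$E_*\{\Lambda_n(u)\mid y\}\xrightarrow{d}E\{\Lambda(u)\mid\mathsf y,\mathsf S\},$$

jointly over the support of the prior.

With prior weights $w_u$, the Bayes risk is at least

$$E_*\inf_a\sum_uw_u\ell_A(a-u)E_*\{\Lambda_n(u)\mid y\}.$$

The integrand is a nonnegative continuous function of the likelihood ratios. So the lower limit is at least the Bayes risk in $\{Q_{u,\delta}^{r_*}\}$. Let $\delta\downarrow0$ and use Lemma 5.1(a). $\square$

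We now prove the inequality in (a), which is trivial if $\mathcal I=\infty$. Since $Q_u^{r_*}$ is continuous in total variation, finite priors approximate the Bayes risk of the uniform prior on $[-M,M]$. Put

$$\Psi_A=E'\inf_a\int\ell_A(a-u)\,\Pi(du).$$

Let $\hat u$ be any estimator in the limit experiment, and let $k$ be an integer with $|k|\le M-M_0$. Equivariance gives

$$\int_{\{k^*=k,\ |u|\le M\}}\ell_A(\hat u-u)\,d\nu\ge\Psi_A-A\,\nu'\{|u|>M_0\}.$$

Sum over $k$ and divide by $2M$. Letting $M\to\infty$ and then $M_0\to\infty$ gives the lower bound $\Psi_A$. As $A\to\infty$, the infimum in $\Psi_A$ increases to the variance of $\Pi$. Indeed, for large $A$ one may restrict $a$ to a compact set and apply Dini's theorem. So $\Psi_A\uparrow\Psi(\alpha,\mathcal I)$.

For (b), fix $n$ and $u$. We show that the Gaussian law of $(x_1,\ldots,x_n)$ with filter $\beta^u$ is a total variation limit of mixtures over $\mathcal A$. The loss is bounded, so part (a) for normal innovations then gives (b).

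Let $x^{(N)}$ have filter $\beta^u(z)\{(2z-1)/(2-z)\}^N$. The phase of $(2z-1)/(2-z)$ has a second derivative that vanishes at only two points of the circle. By van der Corput's lemma, the largest coefficient of its $N$th power tends to zero. Approximating $\beta^u$ in $\ell^2$ by polynomials gives the same for the whole filter. By Lindeberg's theorem, $x^{(N)}$ converges in finite-dimensional distributions to the Gaussian process $x^{(\infty)}$.

To pass to total variation, let $\theta$ be uniform on $[-1/2,1/2]^n$. Let $F_N(\theta)\in\mathbb R^n$ be the values at $t=1,\ldots,n$ of $x^{(N)}$ filtered by

$$\prod_{l=1}^n\frac{z^{ln}-\theta_l}{1-\theta_lz^{ln}}.$$

The coefficients of this filter decay geometrically in the $C^1$ norm in $\theta$. So $F_N\to F_\infty$ in law in $C^1$, and by Skorohod's theorem we may assume almost sure convergence.

Up to a time shift, the Jacobian matrix of $F_\infty$ at $\theta=0$ is $(x^{(\infty)}_{t-ln}-x^{(\infty)}_{t+ln})_{t,l\le n}$. All the indices here are distinct, so its determinant is almost surely nonzero. By analyticity it is nonzero for almost every $\theta$.

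Convergence in $C^1$ to such a map implies convergence of the image measures in total variation, by a local change of variables and Scheffé's lemma; see also [1]. Take expectations. For every $\theta$, $F_\infty(\theta)$ has the required Gaussian law, which completes the proof. $\square$

**5. Technical lemmas.** For $\kappa=\pm d$, let

$$H_\kappa(t)=\sum_{l\ge1}\binom\kappa l\frac{(-iu)^lt^{l-1}}{(l-1)!}.$$

Its Laplace transform is $(1-iu/z)^\kappa-1$. On $L^2(0,1)$ define $T_u=\mathrm{Id}+H_{-d}*$, so that $T_u^{-1}=\mathrm{Id}+H_d*$. Let $R_u:L^2(-\infty,0)\to L^2(0,1)$ have kernel

$$R_u(t,s)=e^{iu(t-s)}\frac{\sin\pi d}{\pi}\frac{(|s|/t)^d}{t-s}.$$

This operator is bounded by Schur's test, since $\int_0^\infty a^{d-1/2}(1+a)^{-1}da<\infty$. Let $Q_{u,\delta}^r$ be the law of (2.1) when $B$ is set to zero on $(-\delta,0)$.

LEMMA 5.1. (a) *Observing $X$ under $Q_{u,\delta}^r$ is equivalent to observing $V$ and*

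$$\mathsf y=T_u(B|_{[0,1]}+R_u1_{\{s<-\delta\}}B).$$

*If $r<1$, the laws $Q_u^r$ are mutually equivalent and continuous in $u$ in total variation. For a finite prior and a bounded loss, the Bayes risk in $\{Q_{u,\delta}^r\}$ then tends to that in $\{Q_u^r\}$ as $\delta\downarrow0$.*

(b) *If $r=1$, there is a function of $X$ that equals $u$ almost surely, for every $u$.*

PROOF. (a) Let $\mathcal J_u$ be convolution on $[0,1]$ with $e^{iut}t^{d-1}/\Gamma(d)$. Laplace transforms give $\mathcal J_u=\mathcal J_0T_u$. Together with the beta integral

$$\int_0^t\frac{(t-y)^{d-1}y^{-d}}{y+a}\,dy=\frac{\pi}{\sin\pi d}\,a^{-d}(t+a)^{d-1},$$

this shows that $Y=\mathcal J_0\mathsf y$. The adjoint of $\mathcal J_0$ has dense range, and $\mathsf y$ has bounded covariance. So $\mathsf y$ is recovered from $Y$ by a rule that depends on neither $u$ nor $\delta$.

On $[0,1]$ write $B=rV+\bar r\tilde B$, where $\bar r=\sqrt{1-r^2}$. On $(-\infty,0)$ let $\xi=e^{-ius}B$. Then $\zeta=(V,\tilde B,\xi)$ is a standard white noise. Let $P_\delta$ and $\mathcal M_u$ denote multiplication by $1_{\{s<-\delta\}}$ and $e^{iut}$. We have $\mathsf y-rV=(N_\delta+\Theta_{u,\delta})\zeta$, where

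$$N_\delta=(0,\ \bar r\,\mathrm{Id},\ R_0P_\delta),$$

$$\Theta_{u,\delta}=\big(r(T_u-\mathrm{Id}),\ \bar r(T_u-\mathrm{Id}),\ (T_u\mathcal M_u-\mathrm{Id})R_0P_\delta\big).$$

The kernel of $T_u-\mathrm{Id}$ is bounded, $\int R_0(t,s)^2ds=D/t$, and $|e^{iut}-1|\le|u|t$. Hence $\Theta_{u,\delta}$ is Hilbert–Schmidt, and it is continuous in that norm for $u\in\mathbb R$, $\delta\ge0$.

The operators $N_\delta$ and $C_\delta=N_\delta N_\delta^*\ge\bar r^2\mathrm{Id}$ are uniformly bounded and strongly continuous in $\delta$, and so is $C_\delta^{-1/2}$. Thus $(V,C_\delta^{-1/2}(\mathsf y-rV))$ has covariance $\mathrm{Id}+\Xi_{u,\delta}$, where $\Xi_{u,\delta}$ is Hilbert–Schmidt and continuous in that norm. This covariance is boundedly invertible, because the conditional covariance of $\mathsf y$ given $V$ is at least $\bar r^2T_uT_u^*$.

By the Feldman–Hájek theorem ([2], Chapter 6), centered Gaussian laws with such covariances are equivalent. Their Kullback–Leibler divergence is locally bounded by a multiple of the squared Hilbert–Schmidt distance. This proves (a).

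(b) Take a nonzero $\varphi\in C_c^\infty(0,1)$, and put $\varphi_N=\varphi e^{-iN\cdot}$. The kernel of $Y(\varphi_N)$ has Fourier transform $\hat\varphi(\omega-N)\{i(\omega-u)\}^{-d}$. Expand the last factor around $\omega-u=N$, using the rapid decay of $\hat\varphi$. This gives

$$N\{(iN)^dY(\varphi_N)-V(\varphi_N)\}+d\,V(i\varphi'e^{-iN\cdot})=u\,d\,V(\varphi_N)+O_{L^2}(1/N).$$

The variable $V(\varphi_N)$ has a fixed nondegenerate normal law. Divide by $d\,V(\varphi_N)$. By the Borel–Cantelli lemma, the ratio tends almost surely to $u$ along $N=2^k$. $\square$

Write $1/\beta^u=\sum\pi_j^uz^j$, and for $s\le0<t\le n$ put

$$R_{n,u}(t,s)=\sum_{j=0}^{t-1}\pi_j^u\beta_{t-s-j}^u=-\sum_{j=t}^{t-s}\pi_j^u\beta_{t-s-j}^u .$$

LEMMA 5.2. *Assume* A.3 *and* A.4, *and let $u$ be bounded.*

(a) *With $c_u=(1-e^{-2i\lambda^u})^{-d}b(e^{-i\lambda^u})$, as $j\to\infty$,*

$$\beta_j^u=\frac{j^{d-1}}{\Gamma(d)}\{2\operatorname{Re}(c_ue^{ij\lambda^u})+o(1)\},\qquad\pi_j^u=\frac{j^{-d-1}}{\Gamma(-d)}\{2\operatorname{Re}(c_u^{-1}e^{ij\lambda^u})+o(1)\}.$$

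(b) *For $d'$ near $d$ and $1\le t\le N$,* $\ \sum_{j=t}^Nj^{-1-d'}(N-j+1)^{d-1}\lesssim t^{-d'}N^{d-1}$.

(c) *For $\kappa=\pm d$, uniformly in $1\le j\le2n$, the $j$th coefficient of $(G_{\lambda^u}/G_{\lambda^0})^\kappa$ is* $2n^{-1}\operatorname{Re}\{e^{ij\lambda^0}H_\kappa(j/n)\}+o(n^{-1})$.

(d) $|R_{n,u}(t,s)|\lesssim t^{-d}(t-s)^{d-1}$. *Uniformly for $(t/n,s/n)$ in compact subsets of $(0,1]\times(-\infty,0)$,*

$$nR_{n,u}(t,s)=2\operatorname{Re}\{e^{i\lambda^0(t-s)}R_u(t/n,s/n)\}+o(1).$$

PROOF. (a) By Darboux's method ([21], Chapter VIII), the $j$th coefficient of $G_\lambda^{-\kappa}$ is

$$(5.1)\qquad2\operatorname{Re}\{(1-e^{-2i\lambda})^{-\kappa}e^{ij\lambda}\}j^{\kappa-1}/\Gamma(\kappa)+O(j^{\kappa-2}),$$

locally uniformly for $0<\lambda<\pi$ and $0<|\kappa|<1/2$. Convolve with the coefficients of $b$ or $1/b$. For indices below $j/2$ use dominated convergence. The remaining indices contribute $O(j^{d-2})$ and $O(j^{-2})$, respectively.

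(b) Split the sum at $j=N/2$.

(c) Expand $\{1+(e^{i\lambda^0}-e^{i\lambda^u})z/(1-e^{i\lambda^0}z)\}^\kappa$ by the binomial theorem. Its $j$th coefficient is

$$e^{ij\lambda^0}\sum_{l=1}^j\binom\kappa l\binom{j-1}{l-1}(1-e^{iu/n})^l=n^{-1}e^{ij\lambda^0}\{H_\kappa(j/n)+o(1)\}.$$

Multiply by the series with conjugate coefficients. The convolution of the nonconstant terms is $o(1/n)$ by summation by parts, since $e^{2i\lambda^0}\ne1$.

(d) The bound follows from (a) and (b). For the limit, insert (a) in the second expression for $R_{n,u}$. Indices with $t-s-j<\eta n$ contribute $O(\eta^d/n)$. Among the others, the terms containing $e^{\pm2ij\lambda^u}$ contribute $o(1/n)$ by summation by parts. The remaining terms form a Riemann sum, whose limit is evaluated by

$$\int_t^{N}y^{-d-1}(N-y)^{d-1}dy=\frac{\{(N-t)/t\}^d}{dN},\qquad\Gamma(d)\Gamma(-d)=-\frac{\pi}{d\sin\pi d}.\qquad\square$$

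LEMMA 5.3. *Under* A.1–A.3, $\tilde\alpha-\alpha=O_p(n^{-1/3})$ *and* $\tilde C-g(\lambda^0)=O_p(n^{-1/3}\log n)$.

PROOF. By Theorem 3.1, with probability close to one $\tilde q$ takes one of a bounded number of deterministic values. So we may treat it as deterministic, with $\tilde\lambda-\lambda^0=O(1/n)$. This is Le Cam's discretization device [16].

Near $\lambda^0$ we have $f=C|\lambda-\lambda^0|^{-\alpha}+O(|\lambda-\lambda^0|^{1-\alpha})$, where $C=g(\lambda^0)$. Convolve $f$ with the Fejér kernel, which is $\lesssim n/(1+n|x|)^2$, and evaluate at $\lambda_{\tilde q+j}$ for $m<j\le4m$. The remainder and the distant frequencies contribute $O((m/n)^{1-\alpha})$. For the leading term, use the mean value theorem when $|x|\le m/n$ and the kernel bound otherwise. Its relative error is $O(m^{-1}\log m)$. Hence

$$EF_l=l^{1-\alpha}Cm(2\pi m/n)^{-\alpha}\int_1^2y^{-\alpha}dy\,\{1+O(n^{-1/3})\}.$$

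Next let $\sum_{m<j\le4m}|z_j|^2=1$. We claim that $E|\sum z_jw_{\tilde q+j}|^2\lesssim(n/m)^\alpha$. At distance more than $m/n$ from $\pm\lambda^0$, use $f\lesssim(n/m)^\alpha$ and Parseval's identity. On the complement, the integral of $f$ is $\lesssim(m/n)^{1-\alpha}$, while $n^{-1}\sum_j|D_n(\lambda-\lambda_{\tilde q+j})|^2\lesssim n/m$. This proves the claim.

So $F_l$ is a quadratic form in $(\varepsilon_s)$ with rank $O(m)$ and operator norm $O((n/m)^\alpha)$. With four moments, its variance is $O(m(n/m)^{2\alpha})$. Thus $F_l/EF_l=1+O_p(n^{-1/3})$, and both assertions follow. $\square$

By the same device, in the next two lemmas we treat $\tilde\lambda$ and $\tilde d$ as deterministic, with $\tilde\lambda-\lambda^0=O(1/n)$ and $\tilde d-d=O(n^{-1/3})$. Write $1/b=\sum a_jz^j$.

LEMMA 5.4. *Under* A.1–A.4,

$$(5.2)\qquad\hat e_t-\varepsilon_t=\eta_t+\sum_{j=1}^p(\hat a_j-a_j)\tilde x_{t-j},$$

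*where $\eta_t$ is a function of $(\varepsilon_s)_{s<t}$ and $E\langle\eta^2\rangle=O(n^{-2/3})$. Also $E\langle\tilde x^2\rangle=O(1)$. Both $\sum_{j\le p}(\hat a_j-a_j)^2$ and $\langle(\hat e-\varepsilon)^2\rangle$ are $O_p(n^{-2/3})$, and $e^{i\tilde\vartheta}-c/|c|$ is negligible.*

PROOF. Let $x_t^\circ=\sum b_j\varepsilon_{t-j}$ and $\Delta_t=\tilde x_t-x_t^\circ$, with $\tilde x_t=0$ for $t\le0$. At a frequency at distance $\varrho$ from $\pm\lambda^0$,

$$|G_{\tilde\lambda}^{\tilde d}/G_{\lambda^0}^d-1|\lesssim\begin{cases}(n\varrho)^{-1}+n^{-1/3}(1+|\log\varrho|),&\varrho\ge D/n,\\ 1+(n\varrho)^{-d},&\varrho<D/n.\end{cases}$$

So the untruncated filter has mean square error $O(n^{-2/3})$. By (5.1) and Lemma 5.2(b), the part omitted at time $t$, $1\le t\le n$, has variance $\lesssim t^{-2\tilde d}\sum_{N\ge t}N^{2d-2}\lesssim1/t$. Hence $\sum_{-p<t\le n}E\Delta_t^2\lesssim n^{1/3}$.

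Identity (5.2) holds with

$$\eta_t=\sum_{j=0}^pa_j\Delta_{t-j}-\sum_{j>p}a_jx^\circ_{t-j}.$$

The last sum has variance $O(p^{-3})$, so $E\langle\eta^2\rangle=O(n^{-2/3})$. All the filters have constant term one, so $\eta_t$ does not involve $\varepsilon_t$.

The sample covariance matrix of $p$ lags of $x^\circ$ is within $O_p(pn^{-1/2})$ of its mean, whose eigenvalues are bounded away from zero. Since $p\sum\Delta_t^2/n=o_p(1)$, the matrix for $\tilde x$ has an inverse of norm $O_p(1)$. By martingale orthogonality, $\sum_{j=1}^pE\langle\varepsilon_t\tilde x_{t-j}\rangle^2\lesssim p/n$. Orthogonal projection does not increase the norm of $\eta$. The normal equations therefore bound both squared errors by $O_p(p/n+\langle\eta^2\rangle)=O_p(n^{-2/3})$.

Finally, $\sup_{|z|=1}|\hat a-1/b|=O_p(p^{1/2}n^{-1/3}+p^{-1})$, which gives the assertion about $\tilde\vartheta$. $\square$

Let

$$\Phi(x)=\psi(x)-E\psi(\varepsilon)-xE\psi'(\varepsilon),\qquad\theta=\{E\Phi(\varepsilon)\Phi(\varepsilon)^\top+K^{-1}\mathrm{Id}\}^{-1}E\{\Phi(\varepsilon)\varepsilon\}.$$

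Put $v_t=\theta^\top\Phi(\varepsilon_t)$. Let $r_n$ be the correlation of $v_t$ and $\varepsilon_t$, with $r_n=0$ if $v_t=0$.

LEMMA 5.5. *Assume* A.1–A.4.

(a) *We have $Ev_t^2\to\sigma^2r_*^2$, $0\le r_n\le r_*$ and $r_n\to r_*$. If $\mathcal I=1$, then $v_t=0$.*

(b) *The sample second moments of $(\hat e,\hat v)$ differ negligibly from the second moments of $(\varepsilon_t,v_t)$. For fixed $\tau$ and $\omega_t=\chi_k(t/n)e^{-it(\lambda^0+\tau/n)}$, the sums $n^{-1/2}\sum_t\omega_t(\hat v_t-v_t)$ are negligible, uniformly in $k\le K$.*

PROOF. (a) Let $\mathcal H$ be the closed span in $L^2$ of the components of $\Phi(\varepsilon)$, over all $K$. We claim that $\operatorname{dist}^2(\varepsilon,\mathcal H)=1/J$.

If $w(x)=x-\theta_0^\top\Phi(x)$, then $Ew'(\varepsilon)=1$. For $J<\infty$, integration by parts and the Cauchy–Schwarz inequality give $Ew^2\ge1/J$.

Conversely, Huber ([11], Theorem 4.2) shows that for every law

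$$J=\sup_{w\in C_c^1}\{Ew'(\varepsilon)\}^2/Ew(\varepsilon)^2 .$$

Periodize such a $w$ with period $2\pi l$, take Fejér sums, and let $l\to\infty$. This approximates $w$ and $w'$ boundedly and pointwise by our trigonometric functions and constants. For such a polynomial $w$, scaled so that $Ew'=1$, we have $\varepsilon-(w-Ew)\in\mathcal H$. The claim follows.

The projection $v^*$ of $\varepsilon$ on $\mathcal H$ thus has variance $\sigma^2-1/J=\sigma^2r_*^2$. No element of $\mathcal H$ has correlation above $r_*$ with $\varepsilon$. Now $\theta$ minimizes $E(\varepsilon-\theta^\top\Phi)^2+|\theta|^2/K$. Comparison with any fixed element of the span shows that $\theta^\top\Phi(\varepsilon)\to v^*$ in $L^2$. The definition of $\theta$ gives $Ev_t\varepsilon_t\ge0$. If $\mathcal I=1$, then $\varepsilon\perp\mathcal H$, so $\theta=0$.

(b) The dimension of $\psi$, its first two derivatives and the norms of the two inverse matrices are all at most $K^D$. By Lemma 5.4 and the fourth moment condition, every sample average in Step 4 is within $O_p(K^Dn^{-1/3})$ of its population version. The same holds for the estimated coefficient vector. This proves the first assertion.

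We have $\sum_t\omega_t=O(1)$ and $n^{-1/2}\sum_t\omega_t\hat e_t=O_p(n^{1/6})$. So replacing $\hat\Phi_t$ by $\Phi(\hat e_t)$ in a weighted sum costs $O_p(K^Dn^{-1/6})$. By Taylor's theorem,

$$n^{-1/2}\sum_t\omega_t\{\Phi(\hat e_t)-\Phi(\varepsilon_t)\}=n^{-1/2}\sum_t\omega_t\Phi'(\varepsilon_t)(\hat e_t-\varepsilon_t)+O_p(K^Dn^{-1/6}).$$

Insert (5.2). Because $E\Phi'(\varepsilon_t)=0$, the sum with $\eta_t$ and the $p$ sums with $\tilde x_{t-j}$ are martingales. By the Cauchy–Schwarz inequality, their total contribution is $O_p(K^Dp^{1/2}n^{-1/3})$.

Lastly, $n^{-1/2}\sum_t\omega_t\Phi(\varepsilon_t)=O_p(K^D)$, so the error in the coefficient vector has a negligible effect. Summing the bounds over $k$ costs only a power of $K$. $\square$

LEMMA 5.6. *Let $|u|\le K$ and $0\le r\le1$, and let $d$ lie in a compact subset of $(0,1/2)$. The entries of $\Sigma(u,d,r)$ and their derivatives in $d$ and $r$ are uniformly bounded. The smallest eigenvalue of $\Sigma(u,d,r)$ is at least $K^{-DK}$.*

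PROOF. The first assertion follows from (2.2) and $|\hat\chi_k(\omega)|\le\min(1,2/|\omega|)$.

Order the variables as $V(\chi_1),Y(\chi_1),V(\chi_2),\ldots$. Given its predecessors, $V(\chi_k)$ has variance $1/K$. The conditional variance of $Y(\chi_k)$ is at least the squared $L^2$ distance, on the $k$th interval, between its kernel and the constants. By scaling, this is $K^{-1-2d}$ times the corresponding squared distance in $L^2(0,1)$ for the function

$$a\mapsto\Gamma(d)^{-1}\int_0^ae^{iuy/K}y^{d-1}dy .$$

This function is never constant, so by compactness that distance is bounded below. Thus $\det\Sigma\ge(DK^3)^{-K}$. The largest eigenvalue is at most $DK$, and the result follows. $\square$

**6. Conclusions.** For an interior pole, we have found the local minimax constant at rate $n$ for every innovation law with four moments. It is $\Psi(\alpha,\mathcal I)$ for invertible filters and $\Psi(\alpha,1)$ when the phase is unrestricted. Both constants are attained without knowledge of the nuisance parameters.

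Three questions are left open: the exact rate when $\mathcal I=\infty$, the bound for one fixed noninvertible filter, and whether two moments suffice. The results are asymptotic. The slow growth of $K$ was chosen to cover all values of $\mathcal I$ at once, and finite sample behavior has not been examined.

REFERENCES

[1] Alexandrova, D. E., Bogachev, V. I. and Pilipenko, A. Yu. (1999). On the convergence of induced measures in variation. *Sb. Math.* **190** 1229–1245.

[2] Bogachev, V. I. (1998). *Gaussian Measures*. Amer. Math. Soc., Providence, RI.

[3] Chung, C.-F. (1996). Estimating a generalized long memory process. *J. Econometrics* **73** 237–259.

[4] Fuk, D. Kh. and Nagaev, S. V. (1971). Probability inequalities for sums of independent random variables. *Theory Probab. Appl.* **16** 643–660.

[5] Giraitis, L., Hidalgo, J. and Robinson, P. M. (2001). Gaussian estimation of parametric spectral density with unknown pole. *Ann. Statist.* **29** 987–1023.

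[6] Goggin, E. M. (1994). Convergence in distribution of conditional expectations. *Ann. Probab.* **22** 1097–1114.

[7] Gray, H. L., Zhang, N.-F. and Woodward, W. A. (1989). On generalized fractional processes. *J. Time Ser. Anal.* **10** 233–257.

[8] Hansen, B. E. (1995). Rethinking the univariate approach to unit root testing: Using covariates to increase power. *Econometric Theory* **11** 1148–1171.

[9] Hidalgo, J. (2005). Semiparametric estimation for stationary processes whose spectra have an unknown pole. *Ann. Statist.* **33** 1843–1889.

[10] Hidalgo, J. and Soulier, P. (2004). Estimation of the location and exponent of the spectral singularity of a long memory process. *J. Time Ser. Anal.* **25** 55–81.

[11] Huber, P. J. (1981). *Robust Statistics*. Wiley, New York.

[12] Ibragimov, I. A. and Has'minskii, R. Z. (1981). *Statistical Estimation: Asymptotic Theory*. Springer, New York.

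[13] Im, K. S. and Schmidt, P. (2008). More efficient estimation under non-normality when higher moments do not depend on the regressors, using residual augmented least squares. *J. Econometrics* **144** 219–233.

[14] Jansson, M. (2008). Semiparametric power envelopes for tests of the unit root hypothesis. *Econometrica* **76** 1103–1142.

[15] Jeganathan, P. (1995). Some aspects of asymptotic theory with applications to time series models. *Econometric Theory* **11** 818–887.

[16] Le Cam, L. and Yang, G. L. (2000). *Asymptotics in Statistics: Some Basic Concepts*, 2nd ed. Springer, New York.

[17] Mallows, C. L. (1967). Linear processes are nearly Gaussian. *J. Appl. Probab.* **4** 313–329.

[18] McCoy, E. J., Olhede, S. C. and Stephens, D. A. (2007). Non-regular likelihood inference for seasonally persistent processes. arXiv:0709.0139.

[19] Müller, U. K. and Watson, M. W. (2008). Testing models of low-frequency variability. *Econometrica* **76** 979–1016.

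[20] Pollard, D. (2002). *A User's Guide to Measure Theoretic Probability*. Cambridge Univ. Press.

[21] Szegő, G. (1975). *Orthogonal Polynomials*, 4th ed. Amer. Math. Soc., Providence, RI.

[22] Yajima, Y. (1996). Estimation of the frequency of unbounded spectral densities. Discussion paper, Faculty of Economics, Univ. Tokyo.

[23] Zhou, B., van den Akker, R. and Werker, B. J. M. (2019). Semiparametrically point-optimal hybrid rank tests for unit roots. *Ann. Statist.* **47** 2601–2638.
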